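\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\allowdisplaybreaks

\title{Local limit theorems for Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Han proved that, for a fixed continuous law, the correlation coefficients of Chatterjee and of Azadkia and Chatterjee are asymptotically normal unless the response is a function of the covariate. With no further assumption, we (a) determine the probability of each single value of either coefficient up to $c\sqrt n$ standard deviations from the mean, (b) obtain a Gaussian approximation in total variation at the rate $n^{-1/2}$, and (c) expand the distribution function with the best possible remainder $O(n^{-3/2})$. For Chatterjee's coefficient, (a) and (b) contain a parity factor that cannot be omitted. The constants depend only on the dimension and on the distance from perfect dependence. The proof combines a zero-free disc for the moment generating function with a Ramsey-type argument, which finds many observations on whose presence the statistic depends exactly linearly.
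\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of $(X,Y)\in\bR^d\times\bR$. We assume throughout that the distribution function $F_Y$ is continuous. The joint law is otherwise arbitrary, and may be singular. The dependence measure of \citet{DSS} is then
\[
\xi:=6\int\Var\{\P(Y\ge y\mid X)\}\dd F_Y(y)\in[0,1],
\]
and $\xi=1$ exactly when $Y$ is almost surely a measurable function of $X$.

Write $R_i$ for the rank of $Y_i$ and $N(i)$ for the index of the Euclidean nearest neighbor (NN) of $X_i$. When $d=1$, let $r_1,\ldots,r_n$ be the ranks $R_i$ listed in increasing order of the $X_i$. The estimators of $\xi$ due to \citet{AC} and \citet{Ch} can be written as
\begin{align}
\text{(Azadkia--Chatterjee)}\quad \xi_n&:=1-\frac{6T_n}{n^2-1},& T_n&:=\sum_{i=1}^n(R_i-R_{N(i)})_+,\\
\text{(Chatterjee, $d=1$)}\quad \overline\xi_n&:=1-\frac{3D_n}{n^2-1},& D_n&:=\sum_{i=1}^{n-1}|r_{i+1}-r_i|.
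\end{align}
For $\overline\xi_n$, equal $X_i$ are put in random order. For $\xi_n$, each point chooses among equidistant neighbors uniformly and independently, except that coinciding points are arranged in a random cycle and each chooses its successor. This exception plays no role if $X$ has no atoms.

\citet[Theorem 1.1]{LH} proved that both coefficients, once standardized, converge in law to $N(0,1)$ if the joint distribution function is fixed and continuous and $\xi<1$. Such a theorem describes intervals that contain on the order of $n^{3/2}$ possible values of the coefficient. Our aim is to describe each of these values, both in the center and far into the tails.

To treat the two coefficients together, let $G_n$ stand for $T_n$ or $D_n$, and put
\[
h_n:=(\Var[G_n])^{-1/2},\qquad W_n:=h_n(\E[G_n]-G_n),\qquad x_k:=h_n(\E[G_n]-k),\quad k\in\bZ.
\]
Thus $W_n$ is the standardized version of $\xi_n$ or $\overline\xi_n$, and it takes values in the lattice $\{x_k\}$. Let $\kappa_j$ be the $j$-th cumulant of $W_n$, and define
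\[
I_n(x):=\sup_{\lambda\in\bR}\{\lambda x-\log\E[e^{\lambda W_n}]\},\qquad
p_n(k):=\begin{cases}1&\text{for }\xi_n,\\ 1+(-1)^k\vartheta_n&\text{for }\overline\xi_n,\end{cases}
\]
where $\vartheta_n:=\E[(-1)^{r_1+r_n}]=\E[(-1)^{D_n}]$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $H_j:=(-1)^j\phi^{(j)}/\phi$ for the Hermite polynomials.

Fix $\delta>0$. \emph{Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $d$ and $\delta$, and $n\ge n_0(d,\delta)$.} Here are the two main results.

\begin{theorem}[Local limit theorem]\label{thm:local}
Suppose $\xi\le1-\delta$. For either coefficient, $h_n\asymp n^{-3/2}$, and every integer $k$ with $|x_k|\le c\sqrt n$ satisfies
\begin{equation}\label{eq:local}
\P(W_n=x_k)=\frac{h_n}{\sqrt{2\pi}}\,e^{-I_n(x_k)}\Big\{p_n(k)+O\Big(\frac{1+|x_k|}{\sqrt n}\Big)\Big\}.
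\end{equation}
Moreover, $|\kappa_j|\le j!\,(C/\sqrt n)^{j-2}$ for all $j\ge3$, and
\begin{equation}\label{eq:I}
I_n(x)=\frac{x^2}2-\frac{\kappa_3x^3}6+O\Big(\frac{x^4}n\Big),\qquad |x|\le c\sqrt n.
\end{equation}
\end{theorem}

Define the usual Edgeworth polynomials by
\[
q_j(x):=\sum_{m_1+2m_2+\cdots+jm_j=j}H_{j+2(m_1+\cdots+m_j)}(x)\prod_{l=1}^j\frac1{m_l!}\Big(\frac{\kappa_{l+2}}{(l+2)!}\Big)^{m_l}.
\]

\begin{theorem}[Edgeworth expansions]\label{thm:edge}
Suppose $\xi\le1-\delta$. For either coefficient,
\begin{equation}\label{eq:edge}
\sup_{x\in\bR}\Big|\P(W_n\le x)-\Phi(x)+\phi(x)\Big\{\frac{\kappa_3}6H_2(x)+\frac{\kappa_4}{24}H_3(x)+\frac{\kappa_3^2}{72}H_5(x)\Big\}\Big|\le Cn^{-3/2}.
\end{equation}
For $\xi_n$ and every integer $s\ge0$, there is also a constant $C_s=C_s(d,\delta)$ such that
\begin{equation}\label{eq:edgelocal}
\sup_{k\in\bZ}\Big|h_n^{-1}\P(W_n=x_k)-\phi(x_k)\Big\{1+\sum_{j=1}^sq_j(x_k)\Big\}\Big|\le C_sn^{-(s+1)/2}.
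\end{equation}
\end{theorem}

We add two propositions. The first draws global consequences and the second concerns optimality.

\begin{proposition}[Total variation and tails]\label{prop:global}
Suppose $\xi\le1-\delta$. For either coefficient the following hold.
\begin{enumerate}
\item[(i)] $\sum_{k\in\bZ}|\P(W_n=x_k)-p_n(k)h_n\phi(x_k)|\le Cn^{-1/2}$.
\item[(ii)] For $0\le x\le c\sqrt n$,
\[
\frac{\P(\pm W_n\ge x)}{1-\Phi(x)}=e^{x^2/2-I_n(\pm x)}\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\}.
\]
In particular, the ratio tends to one if $x=o(n^{1/6})$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Sharpness]\label{prop:sharp}
Consider $\overline\xi_n$.
\begin{enumerate}
\item[(i)] There is a law with continuous margins and $\xi<1$ for which $|\vartheta_n|\to1$.
\item[(ii)] If $X$ and $Y$ are independent, then $|\vartheta_n|\le1/(n-1)$ and $\kappa_3\ge cn^{-1/2}$.
\end{enumerate}
\end{proposition}

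\begin{remark}
Every law covered by \citet[Theorem 1.1]{LH} satisfies our assumptions with $\delta=1-\xi$, so \eqref{eq:edge} contains their theorem. Because our constants are uniform, the law may also vary with $n$. The condition $\xi<1$ cannot be dropped, since $\overline\xi_n$ is constant when $Y=X$.
\end{remark}

\begin{remark}
For every law with $\xi<1$, the range in \eqref{eq:local} has the largest possible order, because $|W_n|\le C\sqrt n$. For every such law, no continuous approximant can improve the order of the error in \eqref{eq:edge}, because $W_n$ has atoms of size $\asymp n^{-3/2}$. Proposition~\ref{prop:sharp}(i) shows that the parity factor is needed. Part (ii) shows that the rate $n^{-1/2}$ and the range $o(n^{1/6})$ in Proposition~\ref{prop:global} cannot be improved in general.
\end{remark}

\subsection{Related literature}

The following results on the two coefficients are the closest to ours.
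\begin{enumerate}
\item[(1)] Under independence, the central limit theorem (CLT) is due to \citet{Ch} for $\overline\xi_n$, and to \citet{DGS} and \citet{SDH} for $\xi_n$. \citet{ADN} treated alternatives that approach independence.
\item[(2)] Under general dependence, the CLT is due to \citet{LH}. For $\overline\xi_n$, \citet{Kr} removed the continuity assumption, and \citet{CGP} developed a martingale approach. \citet{GHL} found a closed form of the limiting variance of $\xi_n$ and a CLT for the conditional coefficient. Unlike Kroll, we do not treat ties in $Y$, which give the coefficient a random denominator.
\item[(3)] For $\overline\xi_n$ under independence, \citet[Theorem 3.1]{LSX} proved a Cram\'er-type tail approximation for $0\le x\le n^{1/6}$.
\end{enumerate}
We know of no earlier local limit theorem for either coefficient. Our methods draw on the following work.
\begin{enumerate}
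\item[(4)] The form of \eqref{eq:local} and the saddle point step in its proof go back to the theorem of \citet{Ri} on sums of independent variables. \citet{DT} obtained local theorems for spin systems by conditioning until many spins become independent. \citet{JPSS} combined that device with a zero-free region, and we follow the same overall plan.
\item[(5)] Induction over frozen coordinates is a standard route to zero-freeness; see \citet{Ba}. We couple it with the random thinning argument of \citet{CS}. Cumulant methods for NN statistics of Poisson processes were developed by \citet{BESY} and \citet{ERS}.
\end{enumerate}

\subsection{Proof sketch}

We control the transform of $G_n$ near the origin and away from it by separate arguments. The first estimate does not need $\xi<1$.

\begin{theorem}[Zero-free disc]\label{thm:zero}
There is $z_0=z_0(d)\in(0,1)$ such that $\E[e^{zG_n/n}]\ne0$ for all complex $z$ with $|z|\le z_0$. When $d=1$, the function
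\[
\Theta_n(z):=\E[(-1)^{D_n}e^{zD_n/n}]\big/\E[e^{zD_n/n}]
\]
is bounded on this disc by an absolute constant.
\end{theorem}

The idea is that, on events such as $\{N(i)=j\}$, the complex tilted measure is dominated by the law of a randomly thinned sample. The thinned sample again has an NN graph of bounded degree, and this closes an induction on the number of coordinates.

Let $\langle s\rangle$ be the distance from $s$ to $2\pi\bZ$. Put $\ell=1$ if $G_n=T_n$ and $\ell=2$ if $G_n=D_n$.

\begin{theorem}[Fourier decay]\label{thm:decay}
Suppose $\xi\le1-\delta$. For all $\theta\in[-1,1]$ and $s\in\bR$,
\[
\big|\E[e^{(\theta/n+\ii s)G_n}]\big|\le C\sqrt n\,\exp\big\{4|\theta|n-cn\min(1,n\langle\ell s\rangle)^2\big\}.
\]
\end{theorem}

This is the main step. A H\'ajek representation cannot give it, since its error is far larger than the lattice spacing. We use instead the exact identity
\[
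T_n=\sum_{k=1}^nK(Y_k),\qquad K(y):=\#\{i:Y_{N(i)}<y\le Y_i\}.
\]
Suppose that inserting an observation $b$ merely subdivides an edge $a\to c$ of the NN graph, and that $Y_b$ lies between $Y_a$ and $Y_c$. Then $K$ does not change, and $T_n$ increases by exactly $K(Y_b)$. Ramsey's theorem shows that such observations are abundant for every joint law. Switching them on and off makes $T_n$ a sum of conditionally independent Bernoulli variables with weights $K(Y_b)$.

It remains to show that these weights do not concentrate near an arithmetic progression. At low frequencies, we use that $K$ descends from a height of order $n$ to zero without skipping an integer. At high frequencies, a second family of observations makes the differences of the weights random.

\section{Proof of the main results}

\paragraph{Notation.}
Let $[n]:=\{1,\ldots,n\}$. Replacing $Y$ by $F_Y(Y)$, we take $Y$ uniform on $[0,1]$. To break ties, we attach independent uniform marks to each observation and write $\omega_i:=(X_i,Y_i,V_i,V_{i1},V_{i2},\ldots)$. Each index $i$ receives a \emph{list} of all other indices.
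\begin{itemize}
\item For $D_n$, sort the indices lexicographically by $(X_i,V_i,i)$ and close this order into a cycle. The list of $i$ runs around the cycle, starting after $i$.
\item For $T_n$, the list starts with the $j$ such that $X_j=X_i$, in the cyclic order given by $(V_j,j)$, starting after $i$. The other $j$ follow, sorted by $(\|X_j-X_i\|,V_{ij},j)$.
\end{itemize}
Write $j\prec_il$ if $j$ precedes $l$ in the list of $i$. This relation involves only $\omega_i,\omega_j,\omega_l$. The observations and lists are jointly exchangeable, and any $k$ fixed indices form a sample of size $k$.

For $i\in A$, let $N_A(i)$ and $N_A'(i)$ be the first and second members of $A$ in the list of $i$. With $\gamma:=3^d$, every configuration satisfies
\begin{equation}\label{eq:deg}
\#\{i\in A:N_A(i)=j\}\le\gamma\qquad\text{for all $A$ and all $j\in A$}.
\end{equation}
This is clear for $D_n$. For $T_n$ it is the usual packing argument. At most one such $i$ has $X_i=X_j$. For the others, the unit vectors in the directions $X_i-X_j$ are at mutual distance at least one, so there are at most $3^d-1$ of them. It follows that, also within any subset of the indices,
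\begin{equation}\label{eq:degL}
\text{each $j$ is among the first $L$ entries of at most $3\gamma L$ lists.}
\end{equation}
Indeed, form $A$ by keeping $j$ and keeping each other index independently with probability $1/L$. The owner $i$ of such a list satisfies $i\in A$ and $N_A(i)=j$ with probability at least $L^{-1}(1-1/L)^{L-1}\ge1/(3L)$. Now take expectations in \eqref{eq:deg}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $f:=(\E[G_n]-G_n)/n$ and $v:=\Var[f]$. Then $|f|\le n$, $W_n=f/\sqrt v$, and $h_n=1/(n\sqrt v)$.

\medskip\noindent\textbf{Step I. Cumulants and variance.}
By Theorem~\ref{thm:zero}, $\Lambda(z):=\log\E[e^{zf}]$ is analytic on $|z|\le z_0$, where $\operatorname{Re}\Lambda\le n$. The Borel--Carath\'eodory and Cauchy inequalities give
\begin{equation}\label{eq:cum}
|\Lambda^{(j)}(z)|\le j!\,C^jn,\qquad j\ge1,\quad |z|\le z_0/4.
\end{equation}
For small $t>0$, this and Theorem~\ref{thm:decay} yield
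\[
-vt^2/2-Cnt^3\le\operatorname{Re}\Lambda(\ii t)\le\log(C\sqrt n)-cnt^2.
\]
Taking $t$ to be a small constant shows that $v\ge cn$. Hence $v\asymp n$, and the claims on $h_n$ and $\kappa_j$ follow.

\medskip\noindent\textbf{Step II. Tilting.}
Fix a small constant $t_0\in(0,z_0/8)$ such that $|\Lambda''(z)-v|\le v/2$ for $|z|\le2t_0$. For real $\theta$ with $|\theta|\le t_0$, let $\P_\theta$ have density $e^{\theta f-\Lambda(\theta)}$ with respect to $\P$. Put $v_\theta:=\Lambda''(\theta)$, and let $\varphi_\theta$ be the characteristic function of $f-\Lambda'(\theta)$ under $\P_\theta$.

For $|t|\le t_0$, we have $\log\varphi_\theta(t)=-t^2\int_0^1(1-w)\Lambda''(\theta+\ii wt)\dd w$. Therefore
\begin{equation}\label{eq:near}
|\varphi_\theta(t)|\le e^{-vt^2/4},\qquad |\varphi_\theta(t)-e^{-v_\theta t^2/2}|\le Cn|t|^3e^{-vt^2/4}\qquad(|t|\le t_0).
\end{equation}
Since $\E[e^{\theta f}]\ge1$ and $\E[G_n]\le n^2$, Theorem~\ref{thm:decay} provides a constant $\theta_0\in(0,t_0]$ such that
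\begin{equation}\label{eq:far}
|\varphi_\theta(t)|\le Ce^{-cn}\qquad\text{if }|\theta|\le\theta_0\text{ and }\operatorname{dist}\big(t,(2\pi n/\ell)\bZ\big)\ge t_0.
\end{equation}

If $|x|\le c\sqrt n$, the equation $\Lambda'(\theta)=x\sqrt v$ has a solution with $|\theta|\le2|x|/\sqrt v\le\theta_0$. By convexity, $I_n(x)=\theta\Lambda'(\theta)-\Lambda(\theta)$ and $I_n'(x)=\theta\sqrt v$. Expanding $\Lambda'$ with the help of \eqref{eq:cum} gives
\begin{equation}\label{eq:saddle}
\theta\sqrt v=x-\kappa_3x^2/2+O(|x|^3/n),\qquad v_\theta=v\{1+O(|x|/\sqrt n)\}.
\end{equation}
Integrating the first relation proves \eqref{eq:I}.

\medskip\noindent\textbf{Step III. Inversion.}
Take $x=x_k$. Then $n(f-\Lambda'(\theta))=k-G_n$ is an integer, so
\[
\P(W_n=x_k)=\frac{e^{-I_n(x_k)}}{2\pi n}\int_{-\pi n/2}^{3\pi n/2}\varphi_\theta(t)\dd t.
\]
By \eqref{eq:near} and \eqref{eq:saddle}, the integral over $|t|\le t_0$ equals $\sqrt{2\pi/v}\,\{1+O((1+|x|)/\sqrt n)\}$. For $T_n$, the rest is exponentially small by \eqref{eq:far}, and \eqref{eq:local} follows.

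For $D_n$, the interval of radius $t_0$ around $\pi n$ also contributes. For $|t|\le t_0$, Theorem~\ref{thm:zero} and Cauchy's inequality give
\[
\varphi_\theta(\pi n+t)=(-1)^k\Theta_n(-\theta-\ii t)\varphi_\theta(t)=\{(-1)^k\vartheta_n+O(|\theta|+|t|)\}\varphi_\theta(t).
\]
By \eqref{eq:near}, the contribution is $\sqrt{2\pi/v}\,\{(-1)^k\vartheta_n+O((1+|x|)/\sqrt n)\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For $|y|\le c\sqrt n$ and $w\in[0,1]$, put $A(w):=\sum_{j\ge3}\kappa_j(\ii y)^jw^{j-2}/j!$. If $c$ is small, the cumulant bounds give $|A(w)|\le y^2/4$ and $|A^{(j)}(w)|\le C_j|y|^{j+2}n^{-j/2}$ for $j\ge1$.

We have $\E[e^{\ii yW_n}]=e^{-y^2/2+A(1)}$. The Taylor polynomial of degree $s$ of $w\mapsto e^{-y^2/2+A(w)}$ at $0$, evaluated at $1$, is the Fourier transform $g_s(y)$ of $\phi\,(1+q_1+\cdots+q_s)$. Hence
\[
|\E[e^{\ii yW_n}]-g_s(y)|\le C_sn^{-(s+1)/2}(|y|^{s+3}+|y|^{3s+3})e^{-y^2/4}.
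\]
For $c\sqrt n\le|y|\le\pi/(\ell h_n)$, the characteristic function is exponentially small by \eqref{eq:near} and \eqref{eq:far}. So is the integral of $|g_s|$ over $|y|\ge c\sqrt n$. For $\ell=1$, lattice inversion now gives \eqref{eq:edgelocal}.

For \eqref{eq:edge}, let $\Psi$ be the primitive of $\phi\,(1+q_1+q_2)$ that vanishes at $-\infty$. Esseen's smoothing inequality \citep[Section XVI.3]{Fe} states that, for every $M>0$,
\[
\sup_x|\P(W_n\le x)-\Psi(x)|\le\frac1\pi\int_{-M}^M\frac{|\E[e^{\ii yW_n}]-g_2(y)|}{|y|}\dd y+\frac{24\sup|\Psi'|}{\pi M}.
\]
Take $M=\pi/(2h_n)\asymp n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\textbf{Step I. A general criterion.}
Consider representations of a function of $\omega=(\omega_1,\ldots,\omega_n)$ as a finite sum
\begin{equation}\label{eq:rep}
g(\omega)=\sum_\alpha g_\alpha(\omega_{I_\alpha})\prod_{l\notin I_\alpha}e_{\alpha l}(\omega_{I_\alpha},\omega_l),\qquad |I_\alpha|\le3,
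\end{equation}
where the $g_\alpha$ are bounded and measurable and the $e_{\alpha l}$ are indicators of measurable sets. The \emph{weight} of the representation is
\[
\sup_\omega\max_{A\subset[n]}\sum_{\alpha:I_\alpha\subset A}|g_\alpha|\prod_{l\in A\setminus I_\alpha}e_{\alpha l}.
\]
Let $|g|_*\in[0,\infty]$ be the infimum of the weights. It is subadditive and homogeneous. It does not increase when a coordinate $m$ is frozen, because the new sum at $A$ is the old sum at $A\cup\{m\}$.

Call a bounded measurable real function $f$ \emph{regular} if $|f^{m,a}-f^{m,b}|_*\le1$ for all $m,a,b$, where $f^{m,a}$ is $f$ with $\omega_m$ frozen at $a$. Regularity is preserved by freezing and by convex combinations.

Call a measure \emph{admissible} if it is a probability measure or has the form
\[
\nu_{ab}:=\big(\tfrac12+\tfrac23\ii\big)\delta_a+\big(\tfrac12-\tfrac23\ii\big)\delta_b.
\]
Both coefficients have modulus $5/6$. These complex measures are needed only for the bound on $\Theta_n$. For measures, $\|\cdot\|$ denotes the total mass of the variation.

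\begin{lemma}\label{lem:zero}
Let $f$ be regular, let $|z|\le10^{-5}$, and put $Z(\nu):=\int e^{zf}\dd\nu$. If $\nu=\bigotimes_l\nu_l$ and $\nu'=\bigotimes_l\nu_l'$ are products of admissible measures, then $Z(\nu)\ne0$ and
\begin{equation}\label{eq:compare}
|Z(\nu')|\le|Z(\nu)|\prod_l\big(1+\|\nu_l'-\nu_l\|/100\big).
\end{equation}
\end{lemma}

\noindent\textbf{Step II. $G_n/(8\gamma n)$ is regular.}
Both statistics have the form
\[
G_n=\sum_{i\ne j}\sum_kg_{ijk}(\omega_i,\omega_j,\omega_k)\prod_{l\ne i,j}\ind(j\prec_il).
\]
For $T_n$, take $g_{ijk}=\ind(Y_j<Y_k\le Y_i)$. For $D_n$, take the indicator that $\min(Y_i,Y_j)<Y_k\le\max(Y_i,Y_j)$ and that $i$ comes before $j$ in the sorted order.

Let $G^-$ be the statistic computed without observation $m$. Then $G_n^{m,a}-G^-$ consists of the terms above with $m\in\{i,j,k\}$ and of the terms
\[
-g_{ijk}\ind(m\prec_ij)\prod_{l\ne i,j,m}\ind(j\prec_il),\qquad m\notin\{i,j,k\}.
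\]
This is a representation \eqref{eq:rep} with $I_\alpha=\{i,j,k\}\setminus\{m\}$. Fix $A\subset[n]\setminus\{m\}$. A term of the first kind contributes to the weight only if $j=N_{A\cup\{m\}}(i)$. By \eqref{eq:deg}, at most $n$, $\gamma n$ and $n$ such terms have $i=m$, $j=m$ and $k=m$, respectively. A term of the second kind contributes only if $j=N_A(i)$ and $m=N_{A\cup\{m\}}(i)$, which leaves at most $\gamma n$ terms.

Thus $|G_n^{m,a}-G^-|_*\le4\gamma n$, and $G_n/(8\gamma n)$ is regular. Lemma~\ref{lem:zero} gives the first claim with $z_0=10^{-5}/(8\gamma)$.

\medskip\noindent\textbf{Step III. The bound on $\Theta_n$.}
Let $\mu$ be the law of $\omega_1$, and now write $Z(\nu)=\int e^{zD_n/n}\dd\nu$. The variables $U_i:=(1-V_i)F_X(X_i-)+V_iF_X(X_i)$ are uniform and almost surely induce the sorted order. Up to a fixed sign, $(-1)^{D_n}$ is the parity of the number of responses strictly between those of the two extreme observations. Hence
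\[
|\E[(-1)^{D_n}e^{zD_n/n}]|\le n^2\iint_{U_1<U_2}\big|Z(\delta_{\omega_1}\otimes\delta_{\omega_2}\otimes\sigma^{\otimes(n-2)})\big|\dd\mu(\omega_1)\dd\mu(\omega_2),
\]
where $\sigma$ is the restriction of $\mu$ to $\{U_1<U<U_2\}$, with a minus sign where $Y$ lies between $Y_1$ and $Y_2$.

Put $b:=U_1+1-U_2$. Up to an overall sign, $\sigma=(1-b-p)\mu_0-p\mu_1$, where $0\le p\le1-b-p$ and $\mu_0,\mu_1$ are probability measures with $\|\mu_0-\mu\|=2(b+p)$. We can therefore write
\[
\pm\sigma=(1-b-2p)\mu_0+\frac{3p}{4\ii}\iint(\nu_{aa'}-\nu_{a'a})\dd\mu_0(a)\dd\mu_1(a').
\]
Expand every copy of $\sigma$ in this way and compare with $\mu^{\otimes n}$ using \eqref{eq:compare}. Each copy contributes a factor of at most
\[
(1-b-2p)\Big(1+\frac{b+p}{50}\Big)+\frac{3p}2\cdot1.03\le1-\frac b2,
\]
and the two point masses together contribute at most $2$. Consequently,
\[
|\Theta_n(z)|\le2n^2\Big(\int_0^\infty e^{-(n-2)u/2}\dd u\Big)^2=\frac{8n^2}{(n-2)^2}.\qedhere
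\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
A \emph{link} of an index set $A$ is a triple $(a,b,c)$ of members of $A$ such that
\[
N_A(a)=b,\qquad N_A'(a)=c,\qquad N_A(b)=c,
\]
and $a$ is the only $i\in A$ with $N_A(i)=b$. Deleting the \emph{middle} $b$ replaces the edges $a\to b\to c$ by $a\to c$ and changes nothing else. The link is \emph{monotone} if $Y_b$ lies between $Y_a$ and $Y_c$. We need two lemmas.

\begin{lemma}\label{lem:stable}
Adding an index to a set, or deleting one, creates or destroys at most $\Gamma:=42\gamma$ links.
\end{lemma}

\begin{lemma}[Abundance of links]\label{lem:links}
For each $\eta\in(0,1)$ there are $\alpha(\eta)>0$ and $n_1(\eta)$, depending only on $\eta$ and $d$, with the following property. If $\P((X,Y)\in E)\ge\eta$ and $n\ge n_1(\eta)$, then the expected number of monotone links of $[n]$ whose three observations lie in $E$ is at least $\alpha(\eta)n$.
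\end{lemma}

\noindent\textbf{Step I. Peaks and the choice of constants.}
Since $1-\xi=6\int_0^1\E[\P(Y<u\mid X)\P(Y>u\mid X)]\dd u$, there is a level $u$ at which the integrand is at least $\delta/6$. The set $E_0$ of covariate values at which both conditional probabilities are at least $\delta/12$ then has probability at least $\delta/12$.

Call a link a \emph{peak} if $\max(Y_a,Y_c)<u<Y_b$. The set of links is determined by the covariates and marks. Given these, a link with covariates in $E_0$ is a peak with probability at least $(\delta/12)^3$. By Lemma~\ref{lem:links}, a sample of large size $n'$ has on average at least $\alpha_0n'$ peaks, where $\alpha_0:=(\delta/12)^3\alpha(\delta/12)\le1$. Set
\[
\eta:=\frac{\alpha_0}{400},\quad \alpha:=\min\{\alpha(\eta),\eta\},\quad \rho:=\min\Big\{\frac\alpha{200},\frac{\alpha_0}{8\Gamma}\Big\},\quad m:=\lfloor\rho n\rfloor,\quad n':=n+m.
\]
Divide $[0,1]$ into $B:=\lceil n/w\rceil$ intervals of equal length, called \emph{cells}. The large constant $w$ is chosen in Step III.

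\medskip\noindent\textbf{Step II. Independent switches.}
Take a sample of size $n'$ and independent fair bits $\epsilon_1,\ldots,\epsilon_{2m}$. Let $S:=[n']\setminus\{j\le2m:\epsilon_j=0\}$, and let $G(S)$ be the statistic computed from $S$. Given the event $\sum_j\epsilon_j=m$, which has probability at least $c/\sqrt n$, $G(S)$ has the law of $G_n$. Writing the indicator of this event as a Fourier integral, we get
\begin{equation}\label{eq:bits}
\big|\E[e^{(\theta/n+\ii s)G_n}]\big|\le C\sqrt n\,\sup_{\chi\in\bR}\big|\E[e^{(\theta/n+\ii s)G(S)+\ii\chi\sum_j\epsilon_j}]\big|.
\end{equation}
With $K_S(y):=\#\{i\in S:Y_{N_S(i)}<y\le Y_i\}$, we have
\begin{equation}\label{eq:cross}
G(S)=\sum_{k\in S}\{\ell K_S(Y_k)-\ind_J(Y_k)\}.
\end{equation}
For $T_n$, the set $J$ is empty. For $D_n$, it is the left-open, right-closed interval between the responses of the first and last members of $S$ in the sorted order. Indeed, the cycle crosses each level equally often in both directions, and $D_n$ omits its closing edge.

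Call $k\in[n']$ \emph{bad} if at least two of $k,N_{[n']}(k),N_{[n']}'(k)$ belong to $[2m]$. Reveal the sample, and then examine bits one at a time as follows. For each bad $k$, examine its own bit if it has one. Then go down its list, examining bits, until a member of $S$ is found. For $D_n$, also scan the sorted order from each end until a member of $S$ is found.

Let $\mathcal G$ be the $\sigma$-field generated by the sample and this exploration. Given $\mathcal G$, the set $J$ is known and the unexamined bits are independent and fair. Let $\mathcal M$ and $\mathcal P$ be the sets of unexamined $b\in[2m]$ that are middles of monotone links and of peaks of $[n']$, respectively.

Let $(a,b,c)$ be a link with $b\in\mathcal M\cup\mathcal P$. The index $a$ is not bad, since otherwise $\epsilon_b$ would have been examined. Thus $a,c\notin[2m]$. The presence and the outgoing edge of a bad index are determined by $\mathcal G$. For any other $k$, they depend only on the bits of $k$ and $N_{[n']}(k)$. Hence, whatever the other unexamined bits are, changing $\epsilon_b$ from $0$ to $1$ only replaces $a\to c$ by $a\to b\to c$. This has the following effect:
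\begin{equation}\label{eq:switch}
\begin{aligned}
&\text{if $b\in\mathcal M$, the function $K_S$ does not change;}\\
&\text{if $b\in\mathcal P$, then $K_S(y)$ increases by $\ind(y\le Y_b)$ for every $y>u$.}
\end{aligned}
\end{equation}

Condition on $\mathcal G$ and on all bits outside $\mathcal M$. By \eqref{eq:cross} and \eqref{eq:switch}, $G(S)$ is then an affine function of the remaining bits, with coefficients $\ell K_S(Y_b)-\ind_J(Y_b)\in[0,2n]$. We also have $0\le G(S)\le4n^2$, and
\[
|1+e^{\lambda+\ii t}|\le(1+e^\lambda)e^{-c\langle t\rangle^2}\qquad(|\lambda|\le2,\ t\in\bR).
\]
Choose $\tau\in[-\pi,\pi]$ congruent to $\ell s$ modulo $2\pi$, and put $\psi(y):=\tau K_S(y)-s\ind_J(y)+\chi$. We obtain
\begin{equation}\label{eq:Sigma}
\big|\E[e^{(\theta/n+\ii s)G(S)+\ii\chi\sum_j\epsilon_j}]\big|\le e^{4|\theta|n}\,\E[e^{-c\Sigma}],\qquad \Sigma:=\sum_{b\in\mathcal M}\langle\psi(Y_b)\rangle^2.
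\end{equation}

\medskip\noindent\textbf{Step III. A typical event.}
Write $|E|$ for the length of a union of cells $E$. Let $\mathcal E\in\mathcal G$ be the event that the following hold.
\begin{enumerate}
\item[(a)] Every union of cells $E$ contains at most $(|E|+\eta)n'$ of the $Y_i$, and at most $(|E|+\eta)2m$ of those with $i\le2m$.
\item[(b)] For every union of cells $E$ with $|E|\ge\eta$, at least $\alpha m$ monotone links of $[n']$ have a middle $b\le2m$ with $Y_b\in E$.
\item[(c)] The set $[n']$ has at least $\alpha_0n'/2$ peaks, and at least $\alpha_0m$ peaks with middle in $[2m]$.
\item[(d)] At most $13m^2/n'$ indices are bad, and at most $100m^2/n'$ bits are examined.
\end{enumerate}
We claim that $\P(\mathcal E^c)\le Ce^{-cn}$ if $w$ is large.

By exchangeability, Lemma~\ref{lem:links} and Step I, the means of the counts in (b) and (c) are at least twice the stated bounds. Also by exchangeability, the mean number of bad indices is at most $3n'(2m/n')^2=12m^2/n'$. By Lemma~\ref{lem:stable} and \eqref{eq:degL}, changing one $\omega_i$ changes each of these counts, and those in (a), by at most $2\Gamma$. McDiarmid's inequality bounds the probability of a deviation $x$ from the mean by $2\exp\{-x^2/(2\Gamma^2n')\}$. So each single requirement on the sample fails with probability at most $2e^{-c_1n}$, where $c_1>0$ does not depend on $w$. There are $2^B$ unions of cells, so $w:=2/c_1$ suffices for a union bound.

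Finally, the exploration finds at most two ones for each bad index, and two more at the ends. The successively examined bits are independent and fair. By Hoeffding's inequality, it is exponentially unlikely that the first $\lfloor100m^2/n'\rfloor$ of them contain at most $26m^2/n'+2$ ones. This proves the claim.

From now on we work on $\mathcal E$. At most $\alpha m/2$ bits are examined. Call a cell \emph{empty} if it contains no $Y_b$ with $b\in\mathcal M$. By (b),
\begin{equation}\label{eq:empty}
\text{the empty cells have total length less than $\eta$.}
\end{equation}

\medskip\noindent\textbf{Step IV. Low frequencies: $0<|\tau|\le\tau_0:=\eta^2/(2\gamma w)$.}
By (c) and Lemma~\ref{lem:stable}, $S$ has at least $\alpha_0n'/2-2m\Gamma\ge\alpha_0n'/4$ peaks. Each of them contributes to $K_S(u)$, so $K_S(u)\ge k_0:=\lceil100\eta n'\rceil$.

The function $K_S$ is left-continuous and vanishes above the largest response. It jumps only at responses, and every jump lies in $[-1,\gamma]$. Hence $y_j:=\max\{y:K_S(y)\ge j\}$, for $j\in[k_0]$, are strictly decreasing responses with $K_S(y_j)=j$. There is a run of $k_1\ge k_0/3$ consecutive values of $j$ on which $\ind_J(y_j)$ is constant. Put
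\[
g:=\min\{\lfloor k_1/2\rfloor,\lfloor\pi/|\tau|\rfloor\},\qquad \Delta:=\eta\min(1,n|\tau|).
\]
Then $\pi\ge g|\tau|\ge\min(k_1|\tau|/3,\pi/2)\ge4\Delta$. So each pair $(j,j+g)$ within the run has a member with $\langle\psi\rangle\ge2\Delta$. There are at least $k_1/2$ such pairs, and each $j$ lies in at most two. Therefore at least $k_1/4\ge8\eta n'$ responses $y$ satisfy $\langle\psi(y)\rangle\ge2\Delta$.

Discard the empty cells, the cells with more than $n'/(\eta B)$ responses, and the at most two cells on which $\ind_J$ is not constant. Their total length is at most $3\eta$, so by (a) they contain at most $4\eta n'$ responses. Hence at least $4\eta^2B$ of the remaining cells contain a point where $\langle\psi\rangle\ge2\Delta$. On such a cell, $\psi$ varies by at most
\[
|\tau|\gamma\frac{n'}{\eta B}\le\frac{\eta|\tau|}{\tau_0}\le\Delta,
\]
provided that $n\ge1/\tau_0$. The cell is not empty, so it contributes at least $\Delta^2$ to $\Sigma$. Thus $\Sigma\ge cn\min(1,n|\tau|)^2$ on $\mathcal E$. This is trivially true for $\tau=0$ as well.

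\medskip\noindent\textbf{Step V. High frequencies: $\tau_0\le|\tau|\le\pi$.}
By (c), $|\mathcal P|\ge(\alpha_0-\eta)m$. By (a), the cells that contain some $Y_b$ with $b\in\mathcal P$ have total length at least $2\eta$. By \eqref{eq:empty}, at least $\eta B$ of them are not empty. All of these except the lowest lie above $u$. Taking them three at a time, we select, as a function of $\mathcal G$, indices $b_j,b_j'\in\mathcal M$ and $p_j\in\mathcal P$ for $j\in[M]$, where $M\ge cn$, such that
\[
u<Y_{b_1}<Y_{p_1}<Y_{b_1'}<Y_{b_2}<Y_{p_2}<Y_{b_2'}<\cdots.
\]
Condition on $\mathcal G$ and on all bits except $\epsilon_{p_1},\ldots,\epsilon_{p_M}$. By \eqref{eq:switch},
\[
\psi(Y_{b_j})-\psi(Y_{b_j'})=\tau\epsilon_{p_j}+t_j
\]
for some constants $t_j$. These differences are independent. Each is at distance at least $\tau_0/2$ from $2\pi\bZ$ with probability at least $1/2$, and in that case $b_j$ and $b_j'$ together contribute at least $\tau_0^2/8$ to $\Sigma$. Hence, on $\mathcal E$,
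\[
\E[e^{-c\Sigma}\mid\mathcal G]\le\Big(\frac{1+e^{-c\tau_0^2/8}}2\Big)^M,
\]
which is exponentially small in $n$.

Steps III--V bound the last expectation in \eqref{eq:Sigma} by $C\exp\{-cn\min(1,n|\tau|)^2\}$, uniformly in $\chi$. Since $|\tau|=\langle\ell s\rangle$, the theorem follows from \eqref{eq:bits}.
\end{proof}

\appendix
\section{Proofs of the propositions and lemmas}

\subsection{Proof of Proposition~\ref{prop:global}}

(i) If $c$ is small, \eqref{eq:I} gives $|I_n(x)-x^2/2|\le C|x|^3/\sqrt n\le x^2/4$ for $|x|\le c\sqrt n$. In this range, \eqref{eq:local} bounds the $k$-th summand by $Ch_nn^{-1/2}(1+|x_k|^3)e^{-x_k^2/4}$, and these bounds sum to $O(n^{-1/2})$. The remaining summands have an exponentially small total, by Chernoff's bound $\P(\pm W_n\ge x)\le e^{-I_n(\pm x)}$ at $x=c\sqrt n$.

(ii) The two signs are treated alike, so take the plus sign. Choose $\theta\ge0$ as in \eqref{eq:saddle}. Put $\zeta:=(f-\Lambda'(\theta))/\sqrt{v_\theta}$ and $a:=\theta\sqrt{v_\theta}=x+O(x^2/\sqrt n)$. By \eqref{eq:near} and Esseen's inequality, the distribution function of $\zeta$ under $\P_\theta$ is within $Cn^{-1/2}$ of $\Phi$. The function $y\mapsto e^{-ay}\ind(y\ge0)$ has total variation at most two, so
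\[
\P(W_n\ge x)=e^{-I_n(x)}\E_\theta[e^{-a\zeta}\ind(\zeta\ge0)]=e^{-I_n(x)}\{Q(a)+O(n^{-1/2})\},
\]
where $Q(a):=\int_0^\infty e^{-ay}\phi(y)\dd y=e^{a^2/2}(1-\Phi(a))$. We have $|Q'(a)|\le C(1+a)^{-2}$, and $a\ge x/2$ if $c$ is small. Hence $Q(a)=Q(x)+O(n^{-1/2})$. The claim follows because $Q(x)\asymp1/(1+x)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

(i) Let $X$ be uniform on $[0,1]$. Put $Y=X$ if $X\notin[1/3,2/3]$, and otherwise draw $Y$ uniformly from $[1/3,2/3]$. Then $\xi<1$, and $(r_1,r_n)=(1,n)$ with probability at least $1-2(2/3)^n$.

(ii) Here $(r_i)$ is a uniform permutation. So $\vartheta_n=\{(\sum_{j=1}^n(-1)^j)^2-n\}/\{n(n-1)\}$, which gives the first bound.

For $j\ne k$, write $-|j-k|/n=a(j,k)+b(j)+b(k)$, with $b$ chosen so that $\sum_{k\ne j}a(j,k)=0$ for every $j$. Then $a(j,k)=a_0(j/n,k/n)+O(1/n)$, where
\[
a_0(x,y)=\sum_{l\ge1}\frac{4\cos(\pi lx)\cos(\pi ly)}{\pi^2l^2}
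\]
is the doubly centered version of $-|x-y|$ on $[0,1]^2$. Expanding the cube expresses $\iint a_0^3$ as a positive combination of squares of integrals of three cosines. The one with frequencies $1,1,2$ is nonzero, so $\iint a_0^3>0$.

With $r_{n+1}:=r_1$, we have $f=A+\Delta$, where $A:=\sum_{i=1}^na(r_i,r_{i+1})$ and $\Delta$ is a bounded centered function of $(r_1,r_n)$. Expand $\E[A^3]$ over triples of edges of the cycle. Because the row sums of $a$ vanish, averaging over a vertex that occurs only once gains a factor $O(n^{-1})$. Averaging over an edge disjoint from the other two replaces its factor by $O(n^{-2})$ times the sum of $a$ over pairs of the remaining vertices.

Apart from triples of equal edges, there are thus $O(n)$ connected triples of size $O(n^{-1})$, and $O(n^2)$ triples with two components of size $O(n^{-2})$. For the $O(n^3)$ triples of disjoint edges, both gains apply in turn and give $O(n^{-3})$. Hence $\E[A^3]=n\iint a_0^3+O(1)$.

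Two transpositions couple the permutation to its conditional law given $(r_1,r_n)$, and they change $A$ by $O(1)$. As $\E[A^2]=O(n)$, this gives $\E[A^2\Delta]=O(\sqrt n)$. Therefore $\E[f^3]=n\iint a_0^3+O(\sqrt n)$, and $v\asymp n$ yields $\kappa_3\ge cn^{-1/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:zero}}

We prove the lemma together with the bound
\begin{equation}\label{eq:dom}
\Big|\int ge^{zf}\dd\nu\Big|\le512\,|g|_*\,|Z(\nu)|,
\end{equation}
by induction on the number of coordinates. With no coordinates, all claims are trivial.

\medskip\noindent\textbf{Part I. Nonvanishing and \eqref{eq:compare}.}
Fix a coordinate $m$, let $\nu_{-m}$ be the product of the other factors of $\nu$, and put $\zeta(a):=\int e^{zf^{m,a}}\dd\nu_{-m}$. For $t\in[0,1]$, the function $f_t:=tf^{m,a}+(1-t)f^{m,b}$ is regular. By the induction hypothesis, $\int e^{zf_t}\dd\nu_{-m}$ never vanishes, and its logarithmic derivative in $t$ has modulus at most $512|z|$. Thus
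\[
|\zeta(a)/\zeta(b)-1|\le\beta:=e^{0.00512}-1\qquad\text{for all }a,b.
\]
Admissible measures have mass one and norm at most $5/3$. Hence $|Z(\nu)|\ge(1-5\beta/3)|\zeta(b)|>0$. If $\nu'$ differs from $\nu$ only in coordinate $m$, then
\[
|Z(\nu')-Z(\nu)|\le\beta|\zeta(b)|\,\|\nu_m'-\nu_m\|\le|Z(\nu)|\,\|\nu_m'-\nu_m\|/100.
\]
Changing one coordinate at a time gives \eqref{eq:compare}.

\medskip\noindent\textbf{Part II. The bound \eqref{eq:dom}.}
Let $\hat\nu_l:=|\nu_l|/\|\nu_l\|$. Consider one term of \eqref{eq:rep}, write $I=I_\alpha$, and fix $\omega_I$. For $l\notin I$, let $p_l$ be the $\hat\nu_l$-probability that $e_{\alpha l}=0$. We can write $e_{\alpha l}\nu_l=c_l\nu_l'$, where $\nu_l'$ is admissible and
\[
|c_l|\big(1+\|\nu_l'-\nu_l\|/100\big)\le1-p_l/4.
\]
This is trivial if $p_l\in\{0,1\}$. Otherwise, if $\nu_l$ is a probability measure, the left side is $(1-p_l)(1+p_l/50)$. If $\nu_l=\nu_{ab}$, then $p_l=1/2$, $\nu_l'$ is a point mass, and the left side is $\frac56\cdot\frac{61}{60}<\frac78$.

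For $l\in I$, take $\nu_l'=\delta_{\omega_l}$. Its factor in \eqref{eq:compare} is at most $1.03$, and $1.03\,|\nu_l|\le2\hat\nu_l$. By \eqref{eq:compare}, the term contributes at most
\[
|Z(\nu)|\,2^{|I|}\int|g_\alpha|\prod_{l\notin I}(1-p_l/4)\dd\hat\nu_I
=|Z(\nu)|\,8^{|I|}\,\E\Big[\ind(I\subset A)\,|g_\alpha|\prod_{l\in A\setminus I}e_{\alpha l}\Big].
\]
In the last expectation, $\omega$ has law $\bigotimes_l\hat\nu_l$, and $A$ is an independent random set that contains each index independently with probability $1/4$. Summing over $\alpha$ bounds the total by $8^3|Z(\nu)|$ times the weight of the representation. This proves \eqref{eq:dom}. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}

Let $j\notin A$ and $A^+:=A\cup\{j\}$. Call $i\in A$ \emph{affected} if $j\in\{N_{A^+}(i),N_{A^+}'(i)\}$. By \eqref{eq:degL}, at most $6\gamma$ indices are affected. If $(a,b,c)$ is a link of exactly one of $A$ and $A^+$, then one of the following holds:
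\begin{itemize}
\item $a$ or $b$ equals $j$ or is affected;
\item $b=N_{A^+}(j)$;
\item $b=N_A(i)$ for an affected $i$.
\end{itemize}
A link of a given set is determined by $a$, and also by $b$. So there are at most $2(18\gamma+3)\le42\gamma$ such triples. \qed

\subsection{Proof of Lemma~\ref{lem:links}}

Fix a configuration on $[M]$ with distinct responses, where $M$ is large, and a set $A\subset[M]$ with $|A|\ge\eta M/2$. Positions in lists refer to all of $[M]$. All constants in this proof depend only on $\eta$ and $\gamma$.

\medskip\noindent\textbf{Part I. Chains.}
By Ramsey's theorem, there is an $R$ such that every coloring of the triples of an $R$-element set with $6^3$ colors has a monochromatic subset of size $h:=\gamma+4$. Let $L:=\lceil4R/\eta\rceil$. Call $(p_1,p_2,p_3,p_4)$ a \emph{chain} if its responses are monotone and, for each $i\le3$:
\begin{itemize}
\item the list of $p_i$, restricted to these four indices, starts with $p_{i+1},\ldots,p_4$ in this order;
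\item $p_{i+1},\ldots,p_4$ are among the first $L$ entries of the full list of $p_i$.
\end{itemize}
We show that every set $A_0\subset[M]$ of size at least $\eta M/4$ contains a chain. By counting, some index $o$ is among the first $L$ entries in the lists of $R$ members of $A_0$. Order these members by their responses. Color each increasing triple $(a,b,c)$ by the order patterns of its three lists restricted to $\{a,b,c,o\}$. Let $p_1,\ldots,p_h$ be a monochromatic subsequence. After reversing it if necessary, $p_k\prec_{p_j}p_i$ for all $i<j<k$.

If $p_k\prec_{p_i}p_j$ held for all $i<j<k$, then $p_h$ would be the first choice of $p_1,\ldots,p_{h-1}$ within $\{p_1,\ldots,p_h\}$, contrary to \eqref{eq:deg}. Hence $p_j\prec_{p_i}p_k$ for all $i<j<k$.

If $o\prec_{p_i}p_j$ held for all $i<j<h$, then $o$ would be the first choice of $p_1,\ldots,p_{h-2}$ within $\{o,p_1,\ldots,p_h\}$, again contrary to \eqref{eq:deg}. Hence $p_j\prec_{p_i}o$ for all $i<j<h$, and $(p_1,\ldots,p_4)$ is a chain.

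\medskip\noindent\textbf{Part II. A subset with many links.}
Applying Part I repeatedly gives at least $\eta M/16$ disjoint chains in $A$. Join two chains if a member of one is among the first $L$ entries in the list of a member of the other. This graph has average degree at most $8L$. By Tur\'an's theorem, it has an independent set of size at least $\beta M$, where $\beta:=\eta/\{16(8L+1)\}$.

Let $A'$ be the union of these chains. For each of them, both $(p_1,p_2,p_3)$ and $(p_2,p_3,p_4)$ are monotone links of $A'$, unless the middle is the first choice in $A'$ of the last member of some chain. Each last member spoils at most one triple. So the set $\mathcal L$ of monotone links of $A'$ has at least $\beta M$ elements.

\medskip\noindent\textbf{Part III. Transfer to a random subset.}
Choose an integer $K\ge4\Gamma/\beta$, and put $t:=1/K$. Then choose $L'$ with $(1-t)^{L'}/t\le\beta/4$. Let $Q$ contain each index of $[M]$ independently with probability $t$. By Lemma~\ref{lem:stable}, on average at least $\beta M-\Gamma tM\ge3\beta M/4$ members of $\mathcal L$ are links of $Q\cup A'$.

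Call $b$ \emph{exposed} if it has a position larger than $L'$ in some list in which no member of $Q$ precedes it. The expected number of exposed indices is at most $M\sum_{j>L'}(1-t)^{j-1}\le\beta M/4$. Distinct members of $\mathcal L$ have distinct middles. So on average at least $\beta M/2$ of them are links of $Q\cup A'$ with an unexposed middle.

For $(a,b,c)\in\mathcal L$, let $H$ consist of $a,b,c$ and all members of $A'$ that precede $b$ in some list where $b$ has position at most $L'$. This set does not depend on $Q$, and $|H|\le h':=3+3\gamma L'^2$ by \eqref{eq:degL}.

We claim that if $(a,b,c)$ is a link of $Q\cup A'$ and $b$ is not exposed, then it is a link of $Q\cup H$. The three neighbor relations pass to every subset that contains $a,b,c$. Now suppose that $N_{Q\cup H}(k)=b$. No member of $Q$ precedes $b$ in the list of $k$, so $b$ has position at most $L'$ there. A member of $A'$ preceding $b$ would then belong to $H$, so there is none. Thus $N_{Q\cup A'}(k)=b$, which forces $k=a$. This proves the claim.

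The conditional law of $Q$ given $H\subset Q$ is the law of $Q\cup H$. Therefore
\[
\P\big((a,b,c)\text{ is a link of }Q\big)\ge t^{h'}\,\P\big((a,b,c)\text{ is a link of }Q\cup H\big).
\]
Summing over $\mathcal L$, we find that $Q$ has on average at least $t^{h'}\beta M/2$ monotone links inside $A$.

\medskip\noindent\textbf{Part IV. Conclusion.}
Take a random sample of size $M=Kn$, and let $A:=\{i:(X_i,Y_i)\in E\}$. For large $n$, we have $|A|\ge\eta M/2$ with probability at least $1/2$. Let $e(k)$ be the expectation in the lemma for sample size $k$. Given $|Q|=k$, the observations indexed by $Q$ form a sample of size $k$. Part III therefore gives
\[
\E[e(|Q|)]\ge t^{h'}\beta Kn/4.
\]
By Lemma~\ref{lem:stable}, $|e(k)-e(n)|\le\Gamma|k-n|$. Since $\E\big||Q|-n\big|\le\sqrt n$, we conclude that $e(n)\ge t^{h'}\beta Kn/8$ for large $n$. \qed

\end{document}
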